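\documentclass[a4paper,10pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\def\rr{\mathbb{R}}
\def\sF{\mathcal{F}}
\def\Pr{\mathbb{P}}
\def\EX{\mathbb{E}}
\def\dif{\mathrm{d}}
\def\e{\textnormal{e}}
\def\eps{\epsilon}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cY{\mathcal{Y}}
\def\cB{\mathcal{B}}
\def\cT{\mathcal{T}}
\newcommand{\trace}{\textnormal{Tr}\,}

\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem*{assumptions}{Assumptions C}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\title{\Large Spatio-Temporal Hybrid (PDMP) Models:\\ A Short Proof of the Central Limit Theorem for Global Fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

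\begin{document}

\maketitle

\begin{center}
\begin{minipage}{0.8\textwidth}
\emph{Abstract:} We give a short proof of the Central Limit Theorem of Riedler and Thieullen for the global fluctuations of Hilbert-valued Piecewise Deterministic Markov Processes. One application of optional stopping shows that the fluctuation process is uniformly close to a step process with values in a compact set. This yields tightness, continuity of the limit and the linearisation of the drift. The limit is then identified as the solution of a linear integral equation. We cite neither a law of large numbers nor a martingale central limit theorem, and several of the original hypotheses turn out to be unnecessary.
\end{minipage}
\end{center}

\section{Introduction}

This paper is concerned with the fluctuations of Hilbert-valued Piecewise Deterministic Markov Processes (PDMPs) about their deterministic limit. Such a process has a continuous component, which solves an abstract evolution equation, and a jump component, which sets the coefficients of that equation. Riedler and Thieullen \cite[Thm.~4.1]{RT} showed that the rescaled deviation from the limit converges in law to a generalised Ornstein-Uhlenbeck process. We give a simpler proof of their theorem, which relies only on textbook results and needs fewer hypotheses.

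\medskip

Theorems of this type go back to Kurtz \cite{Kurtz} for Markov chains. They were obtained for PDMPs in Euclidean space in \cite{PTW} and for reaction-diffusion models in \cite{Blount,Kotelenez}. For Hilbert-valued PDMPs, which serve as models of excitable membranes and neural fields, a law of large numbers and a central limit theorem for the martingale part were proved in \cite{RTW}. The proof in \cite{RT}, the only one known to us in this generality, builds on both. It derives tightness from conditional moment estimates and the convergence of the traces of the quadratic variations. It then passes to the limit in Dynkin's formula to obtain a partial differential equation for the characteristic function. This equation is solved through a system of operator-valued differential equations, and the finite-dimensional distributions are recovered by induction from the Markov property.

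\medskip

We follow instead the scheme that is classical in finite dimensions \cite[Chap.~11, Sec.~2]{EK}, in which the fluctuations solve a linear integral equation up to a small error. Two obstacles arise under the hypotheses of \cite{RT}. First, the covariances converge only against single test functions, and compactness is assumed only at fixed times. The usual tightness criteria for Hilbert-valued martingales \cite{MN,RTW}, which require control of the operator-valued bracket, therefore do not apply directly. Secondly, the Taylor remainder involves a strong norm in which the deviation from the limit is only assumed to be bounded.

Proposition \ref{prop_step} removes both obstacles. It rests on a simple observation: once the process has moved away from a given point, a martingale cannot bring it back with high probability at the next point of a time grid, and the drift is too slow to do so. The argument is a first-passage argument in the manner of Ottaviani's inequality. Its closest relatives are the theorems of Loynes \cite{Loynes} and Aldous \cite{Aldous}, which deduce tightness of real martingales from their behaviour at fixed times. Our other two ingredients are also adapted from known ones. Lemma \ref{lem_gauss} is the usual expansion of the complex exponential, as in \cite{Kurtz,RT}. Lemma \ref{lem_linear} uses the finite-net argument by which Gateaux differentiability of a Lipschitz map is shown to be uniform over compact sets of directions.

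\bigskip

The paper is arranged as follows. Section \ref{sec_pdmp} describes the processes and their decomposition into drift and martingale. Section \ref{sec_clt} states the theorem and compares its hypotheses with those of \cite{RT}. Section \ref{sec_proof} contains the proof.

\begin{remark}[Notation] Hilbert spaces are real and separable. A star marks dual spaces and adjoint operators, $(\cdot,\cdot)$ is an inner product and $\langle\cdot,\cdot\rangle$ a duality pairing. We fix evolution triplets $X\hookrightarrow H\hookrightarrow X^\ast$ and $\cE\hookrightarrow E\hookrightarrow\cE^\ast$ and put
\[
\cH:=X^\ast\times\cE^\ast,\qquad \cY:=X\times E\,.
\]
Then $\cY$ is continuously and densely embedded in $\cH$. The norm of $\cH$, and of bounded operators on $\cH$, is written $\|\cdot\|$. Test functions are denoted by $\phi=(\psi,\Phi)\in\cH^\ast=X\times\cE$. Real random variables $\xi_n$ on spaces $(\Omega^n,\Pr^n)$ are \emph{bounded in probability} if $\sup_n\Pr^n[|\xi_n|>R]\to0$ as $R\to\infty$. Numbered references to \cite{RT} are to the arXiv version.
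\end{remark}

\section{Spatio-Temporal Piecewise Deterministic Processes}\label{sec_pdmp}

\subsection{The sequence of PDMPs}

Let $A:E\to L(X,X^\ast)$, $B:\cY\to X^\ast$ and $F:\cY\to E$ be given, and define the vector field
\[
b:\cY\to\cH,\qquad b(u,p):=\bigl(A(p)u+B(u,p),\,F(u,p)\bigr).
\]
The deterministic limit $y_t=(u(t),p(t))$ is a weak solution of $\dot y=b(y)$. Thus, for every $T>0$, it lies in $L^2((0,T),\cY)\cap H^1((0,T),\cH)$ and satisfies $y_t=y_0+\int_0^t b(y_s)\,\dif s$ in $\cH$.

For each $n$, let $(U^n,\Theta^n)$ be a PDMP in $H\times K^n$, where $K^n$ is countable. It is defined on a filtered space $(\Omega^n,\sF^n,(\sF^n_t)_{t\geq0},\Pr^n)$ satisfying the usual conditions. Given coordinate functions $z^n:K^n\to E$, we write $Y^n_t:=(U^n_t,z^n(\Theta^n_t))$. The dynamics are those of \cite[Sec.~2]{RT}. The component $U^n$ is continuous, lies in $L^2((0,T),X)$ for every $T$, and solves
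\[
U^n_t=U^n_0+\int_0^t\bigl(A(z^n(\Theta^n_s))U^n_s+B(Y^n_s)\bigr)\,\dif s\qquad\text{in }X^\ast.
\]
The component $\Theta^n$ is piecewise constant. It jumps at the pathwise locally integrable rate $\Lambda^n(U^n_s,\Theta^n_s)$, according to a Markov kernel $\mu^n$, and only finitely often in bounded time intervals.

Given positive numbers $\alpha_n\to\infty$, the \emph{global fluctuations} are the c\`adl\`ag $\cH$-valued processes
\[
Z^n_t:=\sqrt{\alpha_n}\,(Y^n_t-y_t)\,.
\]

\subsection{The martingale associated with the jumps}

The jump intensity of $Z^n$ is the finite measure $\nu^n_s$ on $\cH$ defined by
\[
\int f\,\dif\nu^n_s:=\Lambda^n(U^n_s,\Theta^n_s)\int_{K^n}f\Bigl(0,\sqrt{\alpha_n}\bigl(z^n(\xi)-z^n(\Theta^n_s)\bigr)\Bigr)\,\mu^n\bigl((U^n_s,\Theta^n_s),\dif\xi\bigr).
\]
We use the standard compensation formulae, see \cite{Davis} and \cite[Chap.~II, Sec.~1]{JS}. Let $f(s,x)$ be predictable with $f(s,0)=0$, and consider
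\begin{equation}\label{compensation}
\sum_{s\leq t}f(s,\Delta Z^n_s)-\int_0^t\!\!\int f(s,x)\,\nu^n_s(\dif x)\,\dif s\,.
\end{equation}
If $f\geq0$, the two terms have the same expectation. If $\EX^n\int_0^T\!\int|f|^2\,\dif\nu^n_s\,\dif s<\infty$, then \eqref{compensation} is a martingale on $[0,T]$, and that expectation is its second moment at time $T$.

We define the compensated sum of jumps, the error in the drift, and the instantaneous variance by
\begin{gather*}
N^n_t:=\sum_{s\leq t}\Delta Z^n_s-\int_0^t\!\!\int x\,\nu^n_s(\dif x)\,\dif s,\qquad
r^n_s:=\int x\,\nu^n_s(\dif x)-\sqrt{\alpha_n}\,\bigl(0,F(Y^n_s)\bigr),\\
q^n_s(\phi):=\int\langle x,\phi\rangle^2\,\nu^n_s(\dif x)\,.
\end{gather*}
In the notation of \cite{RT}, these are $\sqrt{\alpha_n}(0,M^n_t)$, $\sqrt{\alpha_n}(0,\mathcal{A}^nz^n-F)$ and $\alpha_n\langle G^n\Phi,\Phi\rangle_\cE$. The Bochner integrals exist almost surely by condition (C3) below and the Cauchy-Schwarz inequality. Applying \eqref{compensation} to the coordinates of $x$ and summing shows that $N^n$ is a square-integrable $\cH$-valued martingale with
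\begin{equation}\label{second_moment}
\EX^n\|N^n_T\|^2=\EX^n\int_0^T\!\!\int\|x\|^2\,\nu^n_s(\dif x)\,\dif s\,.
\end{equation}
Subtracting the equations for $Y^n$ and $y$ gives
\begin{equation}\label{decomposition}
Z^n_t=Z^n_0+\int_0^tD^n_s\,\dif s+N^n_t,\qquad D^n_s:=\sqrt{\alpha_n}\,\bigl(b(Y^n_s)-b(y_s)\bigr)+r^n_s\,.
\end{equation}

\section{Central Limit Theorem for global fluctuations}\label{sec_clt}

\subsection{The main result}

The hypotheses keep the labels they have in \cite{RT}. There is no (C1) in our list because it is not needed.

\begin{assumptions} The following conditions hold for every $T>0$ and every $\phi=(\psi,\Phi)\in\cH^\ast$.
\begin{itemize}
\item[(C2)] $\sup_n\EX^n\|Z^n_0\|<\infty$.

\item[(C3)] $\displaystyle C_T:=\sup_n\EX^n\int_0^T\Bigl(\int\|x\|^2\,\nu^n_s(\dif x)+\|r^n_s\|^2\Bigr)\,\dif s<\infty$.

\item[(C4)] There are an orthonormal basis $(\varphi_k)$ of $\cH^\ast$ and a dense set $\cT\subset(0,\infty)$ such that, for all $t\in\cT$ and $\delta>0$,
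\[
\lim_{m\to\infty}\sup_n\Pr^n\Bigl[\sum\nolimits_{k>m}\langle Z^n_t,\varphi_k\rangle^2>\delta\Bigr]=0\,.
\]

\item[(C5)] There is a locally integrable family $G_s=G(u(s),p(s))\in L(\cE,\cE^\ast)$ of symmetric, positive, trace class operators such that, with $q_s(\phi):=\langle G_s\Phi,\Phi\rangle_\cE$,
\[
\lim_{n\to\infty}\EX^n\int_0^T|q^n_s(\phi)-q_s(\phi)|\,\dif s=0,\qquad
\lim_{n\to\infty}\EX^n\int_0^T|\langle r^n_s,\phi\rangle|\,\dif s=0\,.
\]

\item[(C6)] There is a constant $\kappa$ such that $\sup_t\|\Delta Z^n_t\|\leq\kappa$ almost surely for all $n$. Moreover, for all $c>0$,
\[
\lim_{n\to\infty}\EX^n\int_0^T\nu^n_s\{x:|\langle x,\phi\rangle|>c\}\,\dif s=0\,.
\]

\item[(C7)] The partial Gateaux derivatives of $A(p)u$, $B$ and $F$ extend to bounded operators on $X^\ast$, respectively $\cE^\ast$. We mark the extensions by a tilde and collect them in
\[
J[u,p]:=\begin{pmatrix}\widetilde A(p)+\widetilde B_u[u,p]&\widetilde A_p[u,p]+\widetilde B_p[u,p]\\[0.5ex] \widetilde F_u[u,p]&\widetilde F_p[u,p]\end{pmatrix}\in L(\cH),\qquad J_s:=J[y_s]\,.
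\]
The extensions are Lipschitz continuous along the solution: there is $\ell=\ell(T)$ such that $\|J[x]-J_s\|\leq\ell\,\|x-y_s\|_\cY$ for almost all $s\leq T$ and all $x\in\cY$.

\item[(C8)] $\sup_n\EX^n\int_0^T\|Y^n_s-y_s\|_\cY^2\,\dif s<\infty$.
\end{itemize}
\end{assumptions}

\begin{theorem}[Central Limit Theorem for the global fluctuations]\label{thm_main} Under \textnormal{Assumptions C} the laws of $Z^n$ are tight in $D(\rr_+,\cH)$, and every accumulation point is carried by $C(\rr_+,\cH)$.

Suppose also that $\varphi(0,\phi):=\lim_n\EX^n\e^{i\langle Z^n_0,\phi\rangle}$ exists for all $\phi\in\cH^\ast$. Then $Z^n$ converges in distribution to the unique continuous solution of
\begin{equation}\label{limit_equation}
Z_t=Z_0+\int_0^tJ_sZ_s\,\dif s+W_t\,.
\end{equation}
Here $Z_0$ has characteristic function $\varphi(0,\cdot)$, and $W$ is a continuous centred Gaussian process in $\cH$, independent of $Z_0$, with independent increments and $\EX\langle W_t,\phi\rangle^2=\int_0^tq_s(\phi)\,\dif s$.

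The characteristic function $\varphi(t,\psi,\Phi)=\EX\,\e^{i\langle Z_t,(\psi,\Phi)\rangle}$ is Fr\'echet differentiable in $(\psi,\Phi)$ and locally absolutely continuous in $t$, and it satisfies
\begin{equation}\label{pde}
\frac{\partial\varphi}{\partial t}=-\frac12\langle G_t\Phi,\Phi\rangle_\cE\,\varphi
+\Bigl\langle\frac{\partial\varphi}{\partial\psi},(\widetilde A^\ast+\widetilde B_u^\ast)\psi+\widetilde F_u^\ast\Phi\Bigr\rangle_X
+\Bigl\langle\frac{\partial\varphi}{\partial\Phi},(\widetilde A_p^\ast+\widetilde B_p^\ast)\psi+\widetilde F_p^\ast\Phi\Bigr\rangle_\cE\,,
\end{equation}
with all operators evaluated at $(u(t),p(t))$. The equation holds for almost every $t$, and for every $t$ if its coefficients are continuous in time. If $Z_0$ is Gaussian, then $Z$ is a Gaussian process.
\end{theorem}

The Langevin representation \cite[Cor.~4.1]{RT} follows at once, and does not require a Gaussian initial condition.

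\begin{corollary}\label{cor_spde} Let $W^Q$ be a Wiener process with covariance $Q$ on a Hilbert space $H'$, independent of $Z_0$. Let $g(t)\in L(H',\cE^\ast)$ be measurable in $t$ with $g(t)Qg^\ast(t)=G_t\circ\iota_\cE^{-1}$, where $\iota_\cE:\cE\to\cE^\ast$ is the Riesz map. Then the limit in \textnormal{Theorem \ref{thm_main}} has the law of the mild solution, started at $Z_0$, of
\[
\dif Z_t=J_tZ_t\,\dif t+(0,g(t))\,\dif W^Q_t\,.
\]
\end{corollary}

\subsection{Discussion of the assumptions}

Each condition above is implied by its namesake in \cite{RT}. There, (C2) and (C3) are required in the stronger norm of $H\times V^\ast$, for an auxiliary space $\cE\hookrightarrow V\hookrightarrow E$. Condition (C4) is required for almost all $t$, and (C8) with a moment of order greater than two, uniformly in time. We do not use the conditions (A1)--(A4) of the law of large numbers, the Lipschitz conditions (C1), or the space $V$. Nor do we use the summability condition (B2), which enters the original tightness proof through \cite[Prop.~A.1]{RT}. Hence Theorem \ref{thm_main} contains \cite[Thm.~4.1]{RT}.

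Three points are worded briefly in \cite{RT}, and we have made them explicit in the sense in which they are used there.
\begin{itemize}
\item The existence of $\varphi(0,\cdot)$ is presupposed by the initial condition given there for \eqref{pde}. It is clearly necessary for convergence.
\item The uniform bound on the jumps in (C6) is a constant, the processes being defined on different probability spaces; see \cite[Sec.~5.3.3]{RT}.
\item Lipschitz continuity in (C7) refers to the dependence on the base point in the norm of $X\times E$; see \cite[App.~B.2]{RT}.
\end{itemize}
Here as in \cite{RT}, (C7) requires $\widetilde A(p)$ to be bounded on $X^\ast$. This is a real restriction, which excludes for example the Laplacian on $H^{-1}$. We make no claim about unbounded linearisations.

\section{Proof of Theorem \ref{thm_main} (Central Limit Theorem)}\label{sec_proof}

After two short lemmas we prove the approximation by step processes in Section \ref{sec_step}. Tightness and the linearisation of the drift are deduced from it, and the limit is identified in Section \ref{sec_char}.

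\subsection{A priori bounds}

By (C7), outside a null set of times, $J_s$ is a Lipschitz function of $y_s$. Hence $J\in L^2((0,T),L(\cH))$. Furthermore, for almost all $s\leq T$ and all $x,x'\in\cY$,
\begin{equation}\label{taylor}
\|b(x)-b(x')-J_s(x-x')\|\leq2\ell\,\bigl(\|x-y_s\|_\cY+\|x'-y_s\|_\cY\bigr)\,\|x-x'\|\,.
\end{equation}
To see this, join $x'$ to $x$ by two segments, changing one component at a time, and apply the mean value inequality to $b-J_s$ on each. Every point of the segments is within $\cY$-distance $\|x-y_s\|_\cY+\|x'-y_s\|_\cY$ of $y_s$, and each segment has $\cH$-length at most $\|x-x'\|$.

We split the drift in \eqref{decomposition} as
\begin{equation}\label{drift_split}
D^n_s=J_sZ^n_s+\rho^n_s+r^n_s,\qquad\rho^n_s:=\sqrt{\alpha_n}\,\bigl(b(Y^n_s)-b(y_s)-J_s(Y^n_s-y_s)\bigr).
\end{equation}

\begin{lemma}\label{lem_bounds} For every $T>0$, the variables $\sup_{t\leq T}\|Z^n_t\|$ and $\int_0^T\|D^n_s\|^2\,\dif s$ are bounded in probability.
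\end{lemma}

\begin{proof} By \eqref{taylor} and \eqref{drift_split},
\begin{equation}\label{drift_bound}
\|D^n_s\|\leq k^n_s\,\|Z^n_s\|+\|r^n_s\|,\qquad k^n_s:=\|J_s\|+2\ell\,\|Y^n_s-y_s\|_\cY\,.
\end{equation}
Gronwall's inequality, applied pathwise to \eqref{decomposition}, gives
\[
\sup_{t\leq T}\|Z^n_t\|\leq\Bigl(\|Z^n_0\|+\sup_{t\leq T}\|N^n_t\|+\int_0^T\|r^n_s\|\,\dif s\Bigr)\exp\int_0^Tk^n_s\,\dif s\,.
\]
The bracket is bounded in probability by (C2), (C3), \eqref{second_moment} and Doob's inequality. The norms of $k^n$ and $r^n$ in $L^2(0,T)$ are bounded in probability by (C8) and (C3). This proves the first claim, and the second then follows from \eqref{drift_bound}.
\end{proof}

\subsection{The increments of the martingale}

\begin{lemma}\label{lem_gauss} Let $0=t_0<\dots<t_d=T$ and $\phi_0,\dots,\phi_d\in\cH^\ast$, and put $v:=\sum_{j=1}^d\int_{t_{j-1}}^{t_j}q_s(\phi_j)\,\dif s$. Then, as $n\to\infty$,
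\[
\EX^n\exp\Bigl(i\langle Z^n_0,\phi_0\rangle+i\sum_{j=1}^d\langle N^n_{t_j}-N^n_{t_{j-1}},\phi_j\rangle\Bigr)-\e^{-v/2}\,\EX^n\e^{i\langle Z^n_0,\phi_0\rangle}\ \longrightarrow\ 0\,.
\]
\end{lemma}

\begin{proof} Put $\phi(s):=\phi_j$ for $s\in(t_{j-1},t_j]$, $a=a(s,x):=\langle x,\phi(s)\rangle$, and
\[
f_t:=\exp\Bigl(i\langle Z^n_0,\phi_0\rangle+i\sum_{j=1}^d\langle N^n_{t\wedge t_j}-N^n_{t\wedge t_{j-1}},\phi_j\rangle+\frac12\int_0^tq_s(\phi(s))\,\dif s\Bigr).
\]
Then $|f_t|\leq\e^{v/2}$, and we must show that $\EX^n[f_T-f_0]\to0$. At a jump, $f$ is multiplied by $\e^{ia(s,\Delta Z^n_s)}$. Between jumps it has derivative $f_s\bigl(\frac12q_s(\phi(s))-i\int a\,\dif\nu^n_s\bigr)$. Therefore, with
\[
\beta_s:=\tfrac12q_s(\phi(s))+\int(\e^{ia}-1-ia)\,\dif\nu^n_s\,,
\]
the process $f_t-f_0-\int_0^tf_s\beta_s\,\dif s$ is the compensated sum \eqref{compensation} for the integrand $f_{s-}(\e^{ia}-1)$. It is a martingale by (C3), since $|\e^{ia}-1|\leq|a|$. Hence $|\EX^n[f_T-f_0]|\leq\e^{v/2}\,\EX^n\int_0^T|\beta_s|\,\dif s$.

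By (C6) and compensation, $\nu^n_s$ is carried by $\{\|x\|\leq\kappa\}$ for almost all $(s,\omega)$. On that set $|a|\leq\kappa':=\kappa\max_j\|\phi_j\|_{\cH^\ast}$. Using $|\e^{ia}-1-ia+a^2/2|\leq|a|^3$ and splitting at $|a|=c>0$, we get
\[
|\beta_s|\leq\tfrac12\,|q_s(\phi(s))-q^n_s(\phi(s))|+c\,q^n_s(\phi(s))+(\kappa')^3\,\nu^n_s\{|a|>c\}\,.
\]
By (C5) and (C6), $\limsup_n\EX^n\int_0^T|\beta_s|\,\dif s\leq cv$. As $c$ is arbitrary, the lemma follows.
\end{proof}

We also note that $\trace G_s=\sum_kq_s(\varphi_k)$ satisfies
\begin{equation}\label{trace}
\int_0^T\trace G_s\,\dif s=\sup_m\,\lim_{n\to\infty}\EX^n\int_0^T\sum_{k\leq m}q^n_s(\varphi_k)\,\dif s\leq C_T\,.
\end{equation}

\subsection{Approximation by step processes}\label{sec_step}

\begin{proposition}\label{prop_step} Let $T\in\cT$ and $\eps>0$. There are a partition $0=t_0<\dots<t_d=T$ and a compact set $\cB\subset\cH$ such that, for all large $n$, the following event has probability at least $1-\eps$:
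\begin{equation}\label{step_event}
\text{there are }x_1,\dots,x_d\in\cB\text{ with }\ \|Z^n_t-x_j\|\leq5\eps\ \text{ for all }j\text{ and all }t\in[t_{j-1},t_j]\,.
\end{equation}
\end{proposition}

\begin{proof} Let $P_m$ be the orthogonal projection in $\cH$ with $\|P_mx\|^2=\sum_{k\leq m}\langle x,\varphi_k\rangle^2$. We shall take $x_j:=P_mZ^n_{t_{j-1}}$, and for $\cB$ the closed ball of radius $R$ in $P_m\cH$. Fix $\eta>0$ with $\eta+\eps^{-1}\sqrt{C_T\eta}\leq\eps$.

\medskip

\quad(a) \emph{Control at the grid points.} Take a partition of mesh $h$ with $t_1,\dots,t_d\in\cT$. Let $\Gamma_n$ be the event that, for all $j=1,\dots,d$,
\begin{equation}\label{good_event}
\|Z^n_{t_{j-1}}\|\leq R,\quad\int_{t_{j-1}}^{t_j}\|D^n_s\|\,\dif s\leq\eps,\quad\|P_m(N^n_{t_j}-N^n_{t_{j-1}})\|\leq\eps,\quad\|Z^n_{t_j}-P_mZ^n_{t_j}\|\leq\eps\,.
\end{equation}
We choose $R$, the partition and $m$, in this order, so that $\Pr^n[\Gamma_n^c]\leq\eta$ for large $n$.

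By Lemma \ref{lem_bounds}, the first condition fails with arbitrarily small probability if $R$ is large. The same is true of the second if $h$ is small, because the integrals are at most $(h\int_0^T\|D^n_s\|^2\,\dif s)^{1/2}$.

For the third, Lemma \ref{lem_gauss} and L\'evy's continuity theorem show that $P_m(N^n_{t_j}-N^n_{t_{j-1}})$ converges in law to a centred Gaussian vector $\gamma_j$. It satisfies $\EX\|\gamma_j\|^2\leq\tau_j:=\int_{t_{j-1}}^{t_j}\trace G_s\,\dif s$, and so $\EX\|\gamma_j\|^4\leq3\tau_j^2$. The upper limit of the probability that the third condition fails for some $j$ is thus at most
\[
\sum_j\Pr[\|\gamma_j\|\geq\eps]\leq3\eps^{-4}\sum_j\tau_j^2\leq3\eps^{-4}\,C_T\max_j\tau_j\,.
\]
By \eqref{trace}, this is small for small $h$, \emph{uniformly in $m$}.

The partition being now fixed, (C4) makes the probability that the fourth condition fails small when $m$ is large.

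On $\Gamma_n$ we have $x_j\in\cB$, and \eqref{decomposition} gives
\begin{equation}\label{at_grid}
\|Z^n_{t_j}-x_j\|\leq\|Z^n_{t_j}-P_mZ^n_{t_j}\|+\|P_m(Z^n_{t_j}-Z^n_{t_{j-1}})\|\leq3\eps\,.
\end{equation}

\quad(b) \emph{Control between the grid points.} Put $\Xi_t:=Z^n_t-x_j$ for $t\in[t_{j-1},t_j)$. This process is adapted and right-continuous on $[0,T)$. Hence
\[
\sigma:=\inf\{t<T:\|\Xi_t\|>5\eps\}\wedge T
\]
is a stopping time, and $\|\Xi_\sigma\|\geq5\eps$ on $\{\sigma<T\}$. On that event, let $\bar\sigma$ be the first grid point strictly after $\sigma$ and let $w:=\Xi_\sigma/\|\Xi_\sigma\|$. On $\{\sigma=T\}$, put $\bar\sigma:=T$ and $w:=0$. Then $\bar\sigma$ is a stopping time and $w$ is $\sF^n_\sigma$-measurable. By optional stopping and \eqref{second_moment}, the real random variable
\[
\zeta:=(w,N^n_{\bar\sigma}-N^n_\sigma)_\cH\qquad\text{satisfies}\qquad\EX^n\zeta=0,\quad\EX^n\zeta^2\leq C_T\,.
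\]
On the other hand, if $\sigma\in[t_{j-1},t_j)$, then \eqref{decomposition} gives
\[
N^n_{\bar\sigma}-N^n_\sigma=(Z^n_{t_j}-x_j)-\int_\sigma^{t_j}D^n_s\,\dif s-\Xi_\sigma\,.
\]
By \eqref{good_event} and \eqref{at_grid}, it follows that $\zeta\leq3\eps+\eps-5\eps=-\eps$ on $\Gamma_n\cap\{\sigma<T\}$. Since $\zeta=0$ on $\{\sigma=T\}$, the Cauchy-Schwarz inequality on $\Gamma_n^c$ yields
\[
0=\EX^n\zeta\leq-\eps\,\Pr^n[\Gamma_n\cap\{\sigma<T\}]+\sqrt{C_T\,\Pr^n[\Gamma_n^c]}\,.
\]
So for large $n$ the event $\Gamma_n\cap\{\sigma=T\}$ has probability at least $1-\eta-\eps^{-1}\sqrt{C_T\eta}\geq1-\eps$. On this event \eqref{step_event} holds, the right end points being covered by \eqref{at_grid}.
\end{proof}

\subsection{Tightness and support of the limit}

We use the following facts from \cite[Chap.~3, Secs.~2, 5 and 10]{EK}.
\begin{itemize}
\item[(i)] The space $D(\rr_+,\cH)$ is complete and separable under a Skorokhod metric that satisfies $\textnormal{dist}(x,x')\leq\sup_{t<T}\|x_t-x'_t\|+\e^{-T}$. Convergence to a continuous path is locally uniform.
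\item[(ii)] A family of laws on a complete separable metric space is tight if, for every $\eps>0$, they all give mass at least $1-\eps$ to the $\eps$-neighbourhood of one compact set.
\item[(iii)] A weak limit of c\`adl\`ag processes is continuous if their largest jump on every bounded interval tends to zero in probability.
\end{itemize}
Given $\eps>0$, apply Proposition \ref{prop_step} with $T\in\cT$ so large that $\e^{-T}<\eps$. Consider the paths that take a constant value in $\cB$ on each $[t_{j-1},t_j)$ and vanish on $[T,\infty)$. They form a continuous image of $\cB^d$, hence a compact set. On the event \eqref{step_event}, $Z^n$ lies in the $6\eps$-neighbourhood of this set. Each of the finitely many remaining laws is tight, so (ii) gives tightness of the whole sequence.

On the event \eqref{step_event}, all jumps of $Z^n$ in $(0,T]$ have norm at most $10\eps$. By (iii), every accumulation point is carried by $C(\rr_+,\cH)$.

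\subsection{The remainder term}

\begin{lemma}\label{lem_linear} For every $T>0$, $\int_0^T\|\rho^n_s\|\,\dif s\to0$ in probability.
\end{lemma}

\begin{proof} We may assume $T\in\cT$. Fix $\eps>0$ and take $\cB$ from Proposition \ref{prop_step}. As $\cY$ is dense in $\cH$, there is a finite set $\mathcal{V}\subset\cY$ such that every point of $\cB$ is within $\cH$-distance $\eps$ of $\mathcal{V}$. On the event \eqref{step_event}, for every $s\leq T$ there is then $v\in\mathcal{V}$ with $\|Z^n_s-v\|\leq6\eps$.

Put $x:=y_s+v/\sqrt{\alpha_n}$. Applying \eqref{taylor} to the pairs $(Y^n_s,x)$ and $(x,y_s)$ and adding, we obtain for almost all $s$
\[
\|\rho^n_s\|\leq2\ell\Bigl(\|Y^n_s-y_s\|_\cY+\frac{\|v\|_\cY}{\sqrt{\alpha_n}}\Bigr)\|Z^n_s-v\|+2\ell\,\frac{\|v\|_\cY\,\|v\|}{\sqrt{\alpha_n}}
\leq12\,\ell\eps\,\|Y^n_s-y_s\|_\cY+\frac{c}{\sqrt{\alpha_n}}\,,
\]
where $c$ depends only on $\ell$, $\eps$ and $\mathcal{V}$. Hence, for every $\delta>0$, Markov's inequality gives
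\[
\limsup_{n\to\infty}\Pr^n\Bigl[\int_0^T\|\rho^n_s\|\,\dif s>\delta\Bigr]\leq\eps+\frac{24\,\ell\eps}{\delta}\,\sup_n\EX^n\int_0^T\|Y^n_s-y_s\|_\cY\,\dif s\,.
\]
The supremum is finite by (C8), and $\eps$ is arbitrary.
\end{proof}

\subsection{Characterisation of the limit}\label{sec_char}

Suppose now that $\varphi(0,\cdot)$ exists, and let $Z$ be the limit in law of a subsequence of $Z^n$. For a path $x$, put
\[
\mathcal{W}_t(x):=x_t-x_0-\int_0^tJ_sx_s\,\dif s\,.
\]
The process $W_t:=\mathcal{W}_t(Z)$ is continuous, $W_0=0$, and \eqref{limit_equation} holds by definition. We determine the law of $(Z_0,W)$.

By \eqref{decomposition} and \eqref{drift_split}, $\mathcal{W}_t(Z^n)=N^n_t+\int_0^t(\rho^n_s+r^n_s)\,\dif s$. Lemma \ref{lem_linear} and (C5) therefore give
\[
\langle\mathcal{W}_t(Z^n)-N^n_t,\phi\rangle\to0\quad\text{in probability, for all }t\text{ and }\phi\,.
\]
By (i), the measurable maps $\mathcal{W}_t$ are continuous at every continuous path. The Continuous Mapping Theorem thus turns Lemma \ref{lem_gauss} into
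\[
\EX\exp\Bigl(i\langle Z_0,\phi_0\rangle+i\sum_{j=1}^d\langle W_{t_j}-W_{t_{j-1}},\phi_j\rangle\Bigr)
=\varphi(0,\phi_0)\prod_{j=1}^d\exp\Bigl(-\frac12\int_{t_{j-1}}^{t_j}q_s(\phi_j)\,\dif s\Bigr)
\]
for all partitions and all test functions. So $(Z_0,W)$ has the law described in the theorem, whichever subsequence was chosen.

\subsection{Conclusion of the proof}

\quad(a) \emph{Uniqueness of the limit.} Since $J$ is locally integrable in $L(\cH)$, Picard iteration gives the evolution family $S(t,s)\in L(\cH)$ of the equation $\dot x=J_tx$. The process $Z-W$ solves $\dot x=J_tx+J_tW_t$, so \eqref{limit_equation} has the unique continuous solution
\begin{equation}\label{variation}
Z_t=S(t,0)Z_0+W_t+\int_0^tS(t,s)J_sW_s\,\dif s\,.
\end{equation}
The law of $Z$ is therefore determined by that of $(Z_0,W)$. Together with tightness, this proves convergence of the whole sequence.

\medskip

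\quad(b) \emph{Gaussianity.} Approximate $W$ by step functions in the integral in \eqref{variation}. This exhibits $Z$ as a pathwise limit of bounded linear functions of $Z_0$ and finitely many values of $W$. If $Z_0$ is Gaussian, then so is $(Z_0,W)$, and hence so is $Z$.

\medskip

\quad(c) \emph{The equation for the characteristic function.} We have $\EX\|Z_0\|<\infty$ by (C2) and Fatou's lemma, and $\EX\sup_{t\leq T}\|W_t\|^2\leq4C_T$ by Doob's inequality and \eqref{trace}. Thus $\EX\sup_{t\leq T}\|Z_t\|<\infty$ by \eqref{variation}. By dominated convergence, $\varphi(t,\cdot)$ is Fr\'echet differentiable with derivative $\partial_\phi\varphi(t,\phi)=\EX[iZ_t\,\e^{i\langle Z_t,\phi\rangle}]$, and this derivative is continuous in $t$.

In the filtration generated by $Z_0$ and $W$, the real process $\langle Z_t,\phi\rangle$ is a continuous semimartingale with drift $\langle Z_t,J_t^\ast\phi\rangle$ and quadratic variation $\int_0^tq_s(\phi)\,\dif s$. Applying It\^o's formula to $\e^{i\langle Z_t,\phi\rangle}$ and taking expectations gives
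\[
\varphi(t,\phi)=\varphi(0,\phi)+\int_0^t\Bigl(\bigl\langle\partial_\phi\varphi(s,\phi),J_s^\ast\phi\bigr\rangle-\tfrac12\,q_s(\phi)\,\varphi(s,\phi)\Bigr)\,\dif s\,.
\]
Written in components, this is the integrated form of \eqref{pde}. Theorem \ref{thm_main} is proved.\qed

\subsection{Proof of Corollary \ref{cor_spde}}

The process $\int_0^t(0,g(s))\,\dif W^Q_s$ is well defined by \eqref{trace}. It is continuous, centred and Gaussian, is independent of $Z_0$, and has independent increments with the same covariances as those of $W$. We may therefore take it for $W$. Since $\partial_sS(t,s)=-S(t,s)J_s$, integration by parts turns \eqref{variation} into
\[
Z_t=S(t,0)Z_0+\int_0^tS(t,s)\,(0,g(s))\,\dif W^Q_s\,,
\]
which is the mild solution.\qed

\begin{thebibliography}{10}

\bibitem{Aldous}
D.~Aldous.
\newblock Stopping times and tightness. II.
\newblock {\em Ann.~Probab.}, 17(2):586--595, 1989.

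\bibitem{Blount}
D.~Blount.
\newblock Comparison of stochastic and deterministic models of a linear chemical reaction with diffusion.
\newblock {\em Ann.~Probab.}, 19(4):1440--1462, 1991.

\bibitem{Davis}
M.~H.~A. Davis.
\newblock {\em Markov Models and Optimization}.
\newblock Chapman and Hall, London, 1993.

\bibitem{EK}
S.~N. Ethier and T.~G. Kurtz.
\newblock {\em Markov Processes: Characterization and Convergence}.
\newblock Wiley, New York, 1986.

\bibitem{JS}
J.~Jacod and A.~N. Shiryaev.
\newblock {\em Limit Theorems for Stochastic Processes, 2nd Ed.}
\newblock Springer, Berlin, 2003.

\bibitem{Kotelenez}
P.~Kotelenez.
\newblock Law of large numbers and central limit theorem for linear chemical reactions with diffusion.
\newblock {\em Ann.~Probab.}, 14(1):173--193, 1986.

\bibitem{Kurtz}
T.~G. Kurtz.
\newblock Limit theorems for sequences of jump Markov processes approximating ordinary differential processes.
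\newblock {\em J.~Appl.~Probab.}, 8:344--356, 1971.

\bibitem{Loynes}
R.~M. Loynes.
\newblock A criterion for tightness for a sequence of martingales.
\newblock {\em Ann.~Probab.}, 4(5):859--862, 1976.

\bibitem{MN}
M.~M\'etivier and S.~Nakao.
\newblock Equivalent conditions for the tightness of a sequence of continuous Hilbert valued martingales.
\newblock {\em Nagoya Math.~J.}, 106:113--119, 1987.

\bibitem{PTW}
K.~Pakdaman, M.~Thieullen, and G.~Wainrib.
\newblock Fluid limit theorems for stochastic hybrid systems with application to neuron models.
\newblock {\em Adv.~in Appl.~Probab.}, 42(3):761--794, 2010.

\bibitem{RT}
M.~G. Riedler and M.~Thieullen.
\newblock Spatio-temporal hybrid (PDMP) models: Central limit theorem and Langevin approximation for global fluctuations. Application to electrophysiology.
\newblock {\em Bernoulli}, 21(2):647--696, 2015. arXiv:1304.5651.

\bibitem{RTW}
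M.~G. Riedler, M.~Thieullen, and G.~Wainrib.
\newblock Limit theorems for infinite-dimensional piecewise deterministic Markov processes. Applications to stochastic excitable membrane models.
\newblock {\em Electron.~J.~Probab.}, 17(55):1--48, 2012.

\end{thebibliography}

\end{document}
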